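\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\bW}{\mathbf W}
\newcommand{\bY}{\mathbf Y}
\newcommand{\lgr}{\longrightarrow}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\rk}{rk}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{rem}{Remark}[section]

\title{\textbf{A short proof of the stability-like theorem for Pure Braid
Groups of the series $A$, $B$ and $D$}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

{\small ABSTRACT. Let a pure braid group of type $A_n$, $B_n$ or $D_n$ act on
$R=\Q[\tau,\tau^{-1}]$, each standard generator acting as $\tau$. Settepanella
proved that $\tau$ is the identity on the $k$-th cohomology group when
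$n\geq 3k-2$, $n\geq 2k-1$ and $n\geq 3k-1$ respectively. We give a short proof
with the same ranges. In types $A$ and $B$ we sort the coordinates of a point
by modulus and rotate the smallest ones. In type $D$ we cut the space into
pieces of type $A$. The only tools are the Gysin sequence and homotopy
invariance.}

\section{Introduction}

Let $\bW$ be a finite real reflection group of rank $n\geq1$, and let $Q$ be a
product of linear forms, one for each of its reflecting hyperplanes. Put
$$
\bY=\bY(\bW)=\{z\in\C^n : Q(z)\neq0\}.
$$
This space is aspherical \cite{Bri}, and its fundamental group is the
\emph{pure braid group} of $\bW$. For the three infinite series we can take
\begin{align*}
A_n:&\quad Q=z_1\cdots z_n\prod_{i<j}(z_i-z_j),\\
B_n:&\quad Q=z_1\cdots z_n\prod_{i<j}(z_i^2-z_j^2),\\
D_n:&\quad Q=\prod_{i<j}(z_i^2-z_j^2)\qquad(n\geq2).
\end{align*}
In type $A_n$ this is the configuration space of $n+1$ points in the plane,
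with one point translated to the origin.

Let $R=\Q[\tau,\tau^{-1}]$, and let $R_\tau$ be the local system on $\bY$ with
fibre $R$ and monodromy $\tau$ around every hyperplane. The $R$-module
$H^k(\bY,R_\tau)$ is the rational cohomology in degree $k-1$ of the Milnor fibre
$Q^{-1}(1)$, with its monodromy, although we shall not need this. An $R$-module
is a \emph{trivial $\Z$-module} if $\tau$ acts on it as the identity. The
purpose of this note is to give a simple proof of the following theorem of
Settepanella \cite{Set}.

\begin{thm}\label{main}
The group $H^k(\bY(\bW),R_\tau)$ is a trivial $\Z$-module if $\bW$ has type $A_n$
with $n\geq3k-2$, type $B_n$ with $n\geq2k-1$, or type $D_n$ with $n\geq3k-1$.
\end{thm}

The proof in \cite{Set} extends a method of De Concini, Procesi and Salvetti
\cite{DPS}. It filters the algebraic Salvetti complex and runs a double
induction, on the degree and on the rank. Later work gives other approaches to
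type $A$. Bailet \cite{Bai} reproves the case $k=2$ by means of Aomoto
complexes. Miller and Tosteson \cite{MT} obtain an integral version, in a
quadratic range, from representation stability. Ma \cite{Ma} filters the bar
complex of a quantum shuffle algebra to prove vanishing lines for the homology
of braid groups with coefficients in tensor powers of a braided vector space.
From this one can recover type $A$ in the range above. Ma also bounds the slope
of vanishing from below by the density of the ranks in which the centre forces
the homology to vanish. This is the closest earlier statement we know to our
Proposition \ref{count}.

Our argument takes place directly on $\bY$. It needs no cell complex or boundary
formula, and no induction on the degree or the rank. In types $A$ and $B$,
suppose that $m$ coordinates of a point are strictly smaller in modulus than
all the others. Then they can be rotated together without meeting a hyperplane.
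When the monodromy of this rotation is nontrivial, it kills the cohomology. The
points that admit no such rotation have many coordinates of equal modulus, so
they lie in high codimension and do not affect low degrees.

Several of the ingredients are borrowed. Killing twisted cohomology with a
circle action or a central element is classical; for arrangements see
\cite[Lemma 5.2]{DJL} and \cite{DSY}. Sorting by modulus is a polar variant of
the Fox--Neuwirth decomposition \cite{FN}, which sorts by real part. The use of
coprimality between the numbers of hyperplanes in nearby ranks, and the plan of
deducing type $D$ from type $A$, come from \cite{Set}. No result of these papers
is used in the proofs.

For completeness we also derive the dimension formula of \cite{Set}.

\begin{thm}\label{dim}
If the degree $k+1$ lies in the range of Theorem \ref{main}, then
$$
\dim_\Q H^{k+1}(\bY(\bW),R_\tau)=\sum_{i=0}^k(-1)^{k-i}\rk H^i(\bY(\bW),\Z).
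$$
\end{thm}

\section{Local systems}

The \emph{winding number} of a loop $\gamma$ in $\bY$ will mean the winding
number of $Q\circ\gamma$ around $0$. Every $R$-module $M$ defines a local system
on $\bY$, and on its subspaces, in which a loop of winding number $w$ acts as
$\tau^w$. We denote this local system again by $M$. For $M=R$ it is $R_\tau$.

Let $\varphi_d$ be the $d$-th cyclotomic polynomial and let $K_d$ be the field
$R/(\varphi_d)$. The element $\tau^N-1$ is invertible in $K_d$ exactly when
$d\nmid N$. Cohomology in negative degrees is zero.

We need two standard facts.

\begin{lemma}\label{circle}
Let the circle act continuously on a subspace $Z\subset\bY$, and suppose that
every loop $t\mapsto e^{2\pi it}\cdot z$, $0\leq t\leq1$, has winding number $N$.
Then $\tau^N-1$ annihilates $H^*(Z,M)$ for every $R$-module $M$. In particular
$H^*(Z,K_d)=0$ if $d\nmid N$.
\end{lemma}

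\begin{proof}
The maps $z\mapsto e^{2\pi it}\cdot z$ form a homotopy from the identity of $Z$
to itself. Transport along this homotopy is an automorphism of the local system,
and by homotopy invariance it induces the identity in cohomology. By hypothesis
this automorphism is multiplication by $\tau^N$.
\end{proof}

By a \emph{stratification} of a manifold we mean a finite partition into
submanifolds with trivial normal bundles, such that the closure of a stratum
meets only that stratum and strata of larger codimension.

\begin{lemma}\label{gysin}
Let $L$ be a local system on a stratified manifold $X$. If
$H^{q-\codim Z}(Z,L)=0$ for every stratum $Z$, then $H^q(X,L)=0$.
\end{lemma}

\begin{proof}
A stratum $Z$ of largest codimension $c$ is closed, so there is an exact Gysin
sequence
$$
H^{q-c}(Z,L)\lgr H^q(X,L)\lgr H^q(X\setminus Z,L).
$$
Thus $H^q(X,L)$ injects into $H^q(X\setminus Z,L)$. Remove the strata in this way
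one at a time, until nothing is left.
\end{proof}

\section{A stratification of the complement in types $A$ and $B$}

Put $r=1$ in type $A_n$ and $r=2$ in type $B_n$, so that
$Q=z_1\cdots z_n\prod_{i<j}(z_i^r-z_j^r)$. The factors of $Q$ that involve only
$m$ given variables have total degree
$$
N_m=m+r\binom m2 .
$$
This equals $m(m+1)/2$ in type $A$ and $m^2$ in type $B$.

\begin{prop}\label{count}
Let $\bW$ have type $A_n$ or $B_n$. If more than $q$ of the integers
$N_1,\dots,N_n$ are not divisible by $d$, then $H^q(\bY,K_d)=0$.
\end{prop}

\begin{proof}
A point $z\in\bY$ determines an ordered partition $(E_1,\dots,E_b)$ of
$\{1,\dots,n\}$: group the indices according to the value of $|z_i|$, and list
the groups by increasing modulus. Let $Z$ be the set of points with a given
ordered partition. In $\bY$ it is defined by strict inequalities and by $n-b$
independent linear equations in the functions $\log|z_i|$. So it is a
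submanifold of codimension $c=n-b$ with trivial normal bundle. The other points
of its closure have fewer groups. Hence these sets stratify $\bY$.

By Lemma \ref{gysin} it is enough to show that $H^{q-c}(Z,K_d)=0$, and we may
assume $c\leq q$. The $b$ numbers $\sharp(E_1\cup\dots\cup E_a)$, $1\leq a\leq b$,
are distinct and omit only $c\leq q$ elements of $\{1,\dots,n\}$. So one of the
sets $I=E_1\cup\dots\cup E_a$ has a cardinality $m$ with $d\nmid N_m$.

Let $u\in S^1$ act on $z\in Z$ by multiplying the coordinates $z_i$, $i\in I$, by
$u$ and fixing the others. Consider the factors of $Q$ as $u$ goes once around
the circle.
\begin{itemize}
\item The product of those with all indices in $I$ is multiplied by $u^{N_m}$.
\item Those with no index in $I$ are constant.
\item Each remaining factor is $\pm(z_j^r-u^rz_i^r)$ with $i\in I$ and
$j\notin I$. Since $|z_i|<|z_j|$, it stays in a disc not containing $0$, so it
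neither vanishes nor winds around $0$.
\end{itemize}
The moduli do not change. We have therefore defined a circle action on $Z$ whose
loops have winding number $N_m$, and Lemma \ref{circle} gives $H^*(Z,K_d)=0$.
\end{proof}

\section{Preparation for the Main Theorem}

\begin{prop}\label{vanish}
Let $d\geq2$ and $q\geq0$. Then $H^q(\bY(\bW),K_d)=0$ if $\bW$ has type $A_n$ with
$n\geq3q+1$, type $B_n$ with $n\geq2q+1$, or type $D_n$ with $n\geq3q+2$.
\end{prop}

\begin{proof}
\emph{Type $A_n$.} We have $N_1=1$ and $N_{m-1}-2N_m+N_{m+1}=1$. So each of the
$q+1$ sets
$$
\{1\},\ \{2,3,4\},\ \dots,\ \{3q-1,3q,3q+1\}
$$
contains an $m$ with $d\nmid N_m$, and Proposition \ref{count} applies.

\emph{Type $B_n$.} Consecutive squares are coprime, so the same argument works
with the sets $\{1\},\{2,3\},\dots,\{2q,2q+1\}$.

\emph{Type $D_n$.} Stratify $\bY$ by the signs ($+$, $-$ or $0$) of
$\re z_1,\dots,\re z_n$. A stratum $Z$ with $c$ zero signs has codimension $c$.
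By Lemma \ref{gysin} it is enough to show that $H^{q-c}(Z,K_d)=0$ when $c\leq q$.

Put $m=n-c$. Permutations and sign changes of the coordinates preserve $Q$ up to
sign. So we may assume that on $Z$ we have $\re z_i>0$ for $i\leq m$ and
$\re z_i=0$ for $i>m$. Every linear factor $z_i\pm z_j$ ($i<j$) of $Q$, other than
the $z_i-z_j$ with $i<j\leq m$, then has positive real part on $Z$ or is purely
imaginary on $Z$. Such factors contribute nothing to winding numbers. Hence the
map
$$
p:Z\lgr\bY(A_{m-1}),\qquad p(z)=(z_1-z_m,\dots,z_{m-1}-z_m),
$$
preserves winding numbers, and the local system $K_d$ on $Z$ is pulled back along
$p$.

A point of $Z$ consists of $m$ distinct points $z_1,\dots,z_m$ in the right
half-plane, together with a point of
$$
T=\{(z_{m+1},\dots,z_n)\in(i\R)^c : z_j\neq\pm z_l\text{ for }j\neq l\}.
$$
So $z\mapsto\bigl(p(z),\ \min_{j\leq m}\re z_j,\ \im z_m,\ (z_{m+1},\dots,z_n)\bigr)$
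is a homeomorphism
$$
Z\cong\bY(A_{m-1})\times\R_{>0}\times\R\times T .
$$
The components of $T$ are convex and finite in number. Therefore
$H^{q-c}(Z,K_d)$ is a direct sum of copies of $H^{q-c}(\bY(A_{m-1}),K_d)$. This
group vanishes by the case of type $A$, because
$m-1\geq3q+1-c\geq3(q-c)+1$.
\end{proof}

\section{Proof of the Main Theorem}

For every $d\geq1$, the sequence
$0\to R\xrightarrow{\varphi_d}R\to K_d\to0$ gives a long exact sequence
\begin{equation}\label{les}
\cdots\lgr H^{k-1}(\bY,K_d)\lgr H^k(\bY,R_\tau)\xrightarrow{\ \varphi_d\ }
H^k(\bY,R_\tau)\lgr H^k(\bY,K_d)\lgr\cdots
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}]
Let $d\geq2$. The ranges of the theorem are those of Proposition \ref{vanish}
with $q=k-1$, so $H^{k-1}(\bY,K_d)=0$ (trivially so if $k=0$). By (\ref{les}),
multiplication by $\varphi_d$ is injective on $H^k(\bY,R_\tau)$.

Now let $N=\deg Q$ and apply Lemma \ref{circle} to the action of the circle on
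$\bY$ by scalars. It shows that
$$
\tau^N-1=(\tau-1)\prod_{d\mid N,\ d\geq2}\varphi_d
$$
annihilates $H^k(\bY,R_\tau)$. Every factor other than $\tau-1$ acts injectively,
so $\tau-1$ acts as zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dim}]
Take $d=1$ in (\ref{les}), so that $\varphi_1=\tau-1$ and $K_1$ is the constant
system $\Q$. By Theorem \ref{main}, multiplication by $\tau-1$ is zero in all
degrees up to $k+1$. Hence $H^0(\bY,R_\tau)=0$, and for $0\leq i\leq k$ the
sequence
$$
0\lgr H^i(\bY,R_\tau)\lgr H^i(\bY,\Q)\lgr H^{i+1}(\bY,R_\tau)\lgr0
$$
is exact. Take the alternating sum of the dimensions.
\end{proof}

\begin{rem}
{\rm The proof of Proposition \ref{count} is valid for every $r\geq1$, so it also
covers the reflection arrangements of the monomial groups $G(r,1,n)$. No $d\geq2$
divides three consecutive values of $N_m=m+r\binom m2$. Indeed, such a $d$ would
divide the second difference $r$, and then $N_m\equiv m \pmod d$ would make it
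divide two consecutive integers. So Theorems \ref{main} and \ref{dim} hold for all
these arrangements, in the range stated for type $A_n$.}
\end{rem}

\end{document}
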